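\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\oW}{\overline{W}}
\newcommand{\uW}{\underline{W}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}}
\newcommand{\proofpart}[1]{\medskip\noindent\underline{\em #1}\par\smallskip\noindent}
\newcommand{\proofOf}[1]{\medskip\noindent{\bf Proof of #1:\ }}
\newcommand{\remark}{\medskip\noindent{\bf Remark:\ }}
\newcommand{\qed}{\hfill\rule{.5\baselineskip}{.55\baselineskip}}

\title{The escape time game for queueing networks:\\
A short proof of convergence, with a rate}
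\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the risk-sensitive escape time problem for a multiclass queueing network.
Atar, Dupuis and Shwartz proved that an associated differential game has a value, and that this value is the large buffer limit of the normalized optimal costs.
We give a short, self-contained proof of their theorem.
The value function of the $n$th network is used to write down a feedback for each player of the game, and both feedbacks are checked by the chain rule.
No viscosity solutions, large deviation estimates or truncation of the rates are involved.
The proof also shows that the error is $O(n^{-1/2})$, uniformly on the domain.
\end{abstract}

\section{Introduction}

This paper concerns the scheduling of a Markovian queueing network when the aim is to postpone buffer overflow.
If $\sigma$ is the time at which the vector of queue lengths leaves a bounded set, the controller minimizes $Ee^{-c\sigma}$, a cost that is dominated by unusually early exits.
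Let the buffers grow in proportion to $n$, and let $V^n$ be the optimal cost on the logarithmic scale.
The main result of Atar, Dupuis and Shwartz \cite[Theorem 2]{ads} has two parts: the upper and lower values $V^\pm$ of a certain deterministic game coincide, and $V^n$ converges to their common value.
In this game one player allocates service, while the other pays to distort the arrival and service rates.
The theorem underlies the explicit solution for tandem queues in \cite{ads2}.

The only earlier proof we know of is the original one.
It establishes Lipschitz estimates for $V^n$ and $V^\pm$, truncates the rates, and constructs jump processes driven by strategies, in order to trap the limit points of $V^n$ between the two values.
It then shows that both values are viscosity solutions of a PDE with three kinds of boundary condition, proves a comparison principle for that PDE, and removes the truncation.

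None of these steps is needed here.
We fix $n$ and show that either player can guarantee $V^n$ in the game, up to an error $O(n^{-1/2})$.
Both parts of the theorem follow at once.
A player at the state $x$ selects a lattice point $y$ by optimizing $V^n(y)$ plus or minus a penalty on the distance from $x$, and then acts as though the gradient $p$ of the penalty were the gradient of the value.
The boundary is handled by the choice of penalty, which is a smoothed and slightly shifted $\ell^1$ distance.
Each component of its gradient takes the largest possible value near an empty buffer and the smallest possible value near a full one.
Serving class $i$, whose customers move on to class $r(i)$, is worthwhile only if $p_i<p_{r(i)}$.
Hence the resulting rule never serves an empty queue and never feeds a full one.
Since $p$ is bounded by construction, no Lipschitz estimate on $V^n$ is required either.

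Several of the ingredients are well known.
Stepwise feedback that aims at a nearby reference point is due to Krasovskii and Subbotin \cite{krasub}.
Selecting that point by an inf-convolution of a supersolution appears in Subbotin \cite{sub} and in Clarke, Ledyaev and Subbotin \cite{cls}; Kolpakova \cite{kol} applies this to exit time games, starting from a solution of the PDE.
The closest work in spirit is that of Averboukh \cite{ave}, who bounds the value of a differential game by that of an approximating Markov game, with a square root error.
His games have a terminal payoff, compact control sets and no boundary, and his strategies follow a random auxiliary process.
The balance of errors that produces the exponent $1/2$ is that of Crandall and Lions \cite{cralio}.
The inward shift is Soner's device for state constraints \cite{son}, and penalties adapted to oblique reflection are used in \cite{dupish,atadup}; both enter the comparison proof of \cite{ads}.
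From \cite{ads} we also take the dynamic programming equation, the exponential form of the optimal rates, and the idea of forcing an exit with a single arrival stream.
The $\ell^1$ distance appears there too, in a coupling argument.
Our contribution is the observation that one explicit penalty handles all three parts of the boundary and can be applied directly to $V^n$.
No result of these papers is used in the proof.
We do not discuss the PDE characterization of the value, which is a separate result of \cite{ads}.

Section \ref{sec:setting} describes the network and the game and states the theorem.
Section \ref{sec:proof} derives the theorem from four elementary lemmas, and Section \ref{sec:lemmas} proves the lemmas.
Throughout, $|\cdot|$ is the $\ell^1$ norm, and item $b$ of Lemma $a$ is cited as Lemma $a.b$.

\section{Setting and the main result}\label{sec:setting}

\head{The network control problem.}
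There are $J$ classes, partitioned into sets $S_1,\ldots,S_K$, one for each server.
Class $i$ has external arrival rate $\la_i\ge0$ and service rate $\mu_i>0$.
A served customer of class $i$ joins class $r(i)$, or leaves if $r(i)=0$.
Every route ends outside the network, so the classes can be numbered in such a way that $r(i)=0$ or $r(i)>i$.
Let $e_1,\ldots,e_J$ be the coordinate vectors, $e_0=0$, and
\[
\gamma_i=e_i-e_{r(i)},\qquad \calJ_+=\{i:\la_i>0\},\qquad
U=\Big\{u\in\R_+^J:\sum_{i\in S_k}u_i\le1\text{ for all }k\Big\}.
\]
We assume $\calJ_+\neq\emptyset$; otherwise idling makes all the values defined below infinite.
Under the allocation $u\in U$, the scaled queue lengths move on $n^{-1}\Z_+^J$ with generator
\[
\calL^{n,u}f(y)=n\sum_i\la_i[f(y+e_i/n)-f(y)]
+n\sum_{i:\,y_i>0}u_i\mu_i[f(y-\gamma_i/n)-f(y)].
\]
A controlled process is an adapted pair $(X^n,u)$ on some filtered probability space, with $X^n$ right continuous with left limits and $u$ measurable and $U$-valued, such that
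$f(X^n(t))-\int_0^t\calL^{n,u(s)}f(X^n(s))\,ds$ is a martingale for bounded $f$.
Given a bounded set $G\subset\R_+^J$ and $c>0$, put $G^n=G\cap n^{-1}\Z^J$, $\sigma^n=\inf\{t:X^n(t)\notin G\}$ and
\[
V^n(y)=-n^{-1}\log\inf E e^{-nc\sigma^n},\qquad y\in G^n,
\]
the infimum being over controlled processes started at $y$.
We set $V^n=0$ on $n^{-1}\Z^J\setminus G$.

\head{The Skorokhod Problem.}
Let $\psi:[0,\infty)\to\R^J$ be continuous with $\psi(0)\in\R_+^J$.
We write $\phi=\Gamma(\psi)$ if
\[
\phi=\psi+\sum_i\eta_i\gamma_i
\]
takes values in $\R_+^J$, where each $\eta_i$ is continuous and nondecreasing, starts at zero, and increases only when $\phi_i=0$.
There is exactly one such $\phi$, as we recall in the proof of Lemma \ref{lem:flow}.

\head{The differential game.}
The maximizing player chooses $u\in U$, and the minimizing player chooses rates in
\[
M=\{m=(\bar\la,\bar\mu)\in\R_+^J\times\R_+^J:\bar\la_i=0\text{ for }i\notin\calJ_+\}.
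\]
(In \cite{ads} the restriction on $\bar\la$ is expressed by an infinite running cost; see the remark at the end of Section \ref{sec:proof}.)
With $l(s)=s\log s-s+1\ge0$ and $l(0)=1$, let
\[
v(u,m)=\bar\la-\sum_iu_i\bar\mu_i\gamma_i,\qquad
\rho(u,m)=\sum_{i\in\calJ_+}\la_i\,l(\bar\la_i/\la_i)+\sum_iu_i\mu_i\,l(\bar\mu_i/\mu_i).
\]
Let $\bar U$ consist of the measurable maps $u:[0,\infty)\to U$.
Let $\bar M$ consist of the measurable maps $m:[0,\infty)\to M$ for which $l$ of each component, and hence $m$ itself, is locally integrable.
Both spaces carry the topology of $L^1_{\rm loc}$.
The path, exit time and cost associated with $x\in G$, $u\in\bar U$ and $m\in\bar M$ are
\[
\phi=\Gamma\Big(x+\int_0^\cdot v(u,m)\,ds\Big),\quad
\sigma=\inf\{t:\phi(t)\notin G\},\quad
C(x,u,m)=\int_0^\sigma[c+\rho(u,m)]\,dt.
\]
A strategy is a Borel map $\alpha:\bar M\to\bar U$, or $\beta:\bar U\to\bar M$, that is nonanticipating: for every $t$, inputs that agree a.e.\ on $[0,t]$ have outputs that agree a.e.\ on $[0,t]$.
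The upper and lower values are
\[
V^+(x)=\sup_\alpha\inf_{m\in\bar M}C(x,\alpha[m],m),\qquad
V^-(x)=\inf_\beta\sup_{u\in\bar U}C(x,u,\beta[u]).
\]

\head{Main result.}
The following is Condition 1 of \cite{ads}, except that in the second case we do not require $G$ to be simply connected or the $\varphi_i$ to be positive.

\begin{condition}\label{cond}
The set $G$ is bounded and has one of two forms.
\begin{enumerate}
\item $G=\{x\in\R_+^J:x_i<z_i\text{ for }i\in\calJ_+,\ x_j\le z_j\text{ for }j\notin\calJ_+\}$, where $z_1,\ldots,z_J>0$.
\item $G=\{x\in\R_+^J:x_i<\varphi_i(x)\text{ for }i\in\calJ_+\}$, where $\varphi_i:\R^J\to\R$ is Lipschitz and does not depend on $x_i$.
\end{enumerate}
\end{condition}

\begin{theorem}\label{th:main}
Assume Condition \ref{cond}. There are constants $L$ and $c_1$ such that, for all large $n$,
\begin{equation}\label{eq:main}
|V^\pm(x)-V^n(y)|\le L|x-y|+c_1n^{-1/2},\qquad x\in G,\ y\in G^n.
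\end{equation}
Consequently $V^+=V^-$ on $G$, and $V^n(x_n)\to V^\pm(x)$ whenever $x_n\in G^n$ and $x_n\to x\in G$.
\end{theorem}

The last sentence follows from \eqref{eq:main} because every $x\in G$ is a limit of points of $G^n$: round each coordinate down to a multiple of $1/n$.
The uniform convergence noted after Theorem 2 of \cite{ads} is also contained in \eqref{eq:main}.

\section{From the control problem to the game}\label{sec:proof}

We treat the two forms of $G$ together.
In the first let $\varphi_i\equiv z_i$ and let $\calJ_c$ be the complement of $\calJ_+$; in the second let $\calJ_c=\emptyset$.
Then $G=\{x\in Q:g(x)>0\}$, where
\[
Q=\{x\in\R_+^J:x_j\le z_j\text{ for }j\in\calJ_c\},\qquad
g=\min_{i\in\calJ_+}g_i,\qquad g_i(x)=\varphi_i(x)-x_i.
\]
Put $\Lambda=\sum_i(\la_i+\mu_i)$ and $a=(c+\Lambda)/\min_{i\in\calJ_+}\la_i$, and let $L>0$ be a Lipschitz constant of the function $ag$.
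From now on $n$ is large and $\eps=n^{-1/2}$.
The constants implied by $O(\eps)$ depend only on the network, the domain and $c$.

For $p\in\R^J$ let
\[
H(p,u)=c+\sum_i\la_i(1-e^{-p_i})+\sum_iu_i\mu_i(1-e^{\lan p,\gamma_i\ran}),\qquad
H(p)=\max_{u\in U}H(p,u).
\]
The maximum is attained at the following allocation $u^p$.
Each server finds its class with the largest index $\mu_i(1-e^{\lan p,\gamma_i\ran})$, taking the first in case of a tie.
It gives that class full effort if the index is positive, and idles otherwise.
Thus $u^p$ serves class $i$ only if $\lan p,\gamma_i\ran<0$.
Calculus gives
\begin{equation}\label{eq:dual}
l(s)+\theta s\ge1-e^{-\theta},\quad\text{with equality at }s=e^{-\theta},
\end{equation}
and therefore
\begin{equation}\label{eq:H}
\lan p,v(u,m)\ran+c+\rho(u,m)\ge H(p,u),\qquad u\in U,\ m\in M.
\end{equation}

The first lemma is the dynamic programming equation.
Write $\Delta(y,b)=n[V^n(y+b/n)-V^n(y)]$ and
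\[
H^n(y,u)=c+\sum_i\la_i(1-e^{-\Delta(y,e_i)})+\sum_iu_i\mu_i(1-e^{-\Delta(y,-\gamma_i)}).
\]
This is $H(p,u)$ with $\Delta(y,b)$ in place of $\lan p,b\ran$ for each jump direction $b$, and it is nondecreasing in each $\Delta(y,b)$.
Let $U(y)$ be the set of $u\in U$ such that $u_i=0$ whenever $y_i=0$.

\begin{lemma}\label{lem:dpe}
For $y\in G^n$, we have $0\le V^n(y)\le ag(y)+a/n$ and $\max_{u\in U(y)}H^n(y,u)=0$.
\end{lemma}

The second lemma says that reflection only cancels part of the service at empty queues.

\begin{lemma}\label{lem:flow}
The map $(u,m)\mapsto\phi$ is nonanticipating, and continuous for locally uniform convergence of paths.
The path $\phi$ is absolutely continuous, and for a.e.\ $t$,
\[
\dot\phi=\bar\la-\sum_id_i\gamma_i,\quad\text{where }0\le d_i\le u_i\bar\mu_i,\text{ and }d_i=u_i\bar\mu_i\text{ if }\phi_i>0.
\]
\end{lemma}

A \emph{feedback} for a player is a bounded Borel map $F$ from $\R_+^J$ to that player's action set, $U$ or $M$.
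Given $x$ and a pair $(u,m)$ with path $\phi$, define
\begin{equation}\label{eq:times}
t_0=0,\qquad t_{k+1}=\inf\{t\ge t_k:|\phi(t)-\phi(t_k)|\ge1/n\},
\end{equation}
with $\inf\emptyset=\infty$. Since $\phi$ is continuous, $t_k\to\infty$.
We say that the player \emph{follows} $F$ if its control equals $F(\phi(t_k))$ on $[t_k,t_{k+1})$ whenever $t_k<\infty$.
Updating by displacement, instead of by elapsed time, is what allows the opponent's rates to be unbounded.

\begin{lemma}\label{lem:feedback}
Fix $x\in G$, a number $\theta$ and a feedback $F$.
If $C(x,u,m)\ge\theta$ for all pairs in which the maximizing player follows $F$, then $V^\pm(x)\ge\theta$.
If $C(x,u,m)\le\theta$ for all pairs in which the minimizing player follows $F$, then $V^\pm(x)\le\theta$.
\end{lemma}

Finally we define the penalty.
Let $h$ be Huber's smoothing of the absolute value \cite{hub}: $h(s)=|s|$ for $|s|\ge\eps$, and $h(s)=(s^2+\eps^2)/(2\eps)$ otherwise.
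Its derivative is $s/\eps$ truncated to $[-1,1]$.
Fix $\kappa\ge0$ with $\kappa z_j\ge4$ for all $j\in\calJ_c$, and take $n$ so large that $\kappa\eps\le1$.
With $c_0=a+L(\kappa\sup_{x\in G}|x|+2J)$, define for $x,y\in\R^J$
\[
\Phi(x,y)=c_0\eps+L\sum_ih(s_i),\qquad p_i(x,y)=Lh'(s_i),\qquad
\text{where } s_i=(1-\kappa\eps)x_i+2\eps-y_i.
\]
Note that $\Phi\ge0$ and $|p_i|\le L$.
Let $D_1$ and $D_2$ denote gradients in the first and second argument.

\begin{lemma}\label{lem:pen}
Let $x\in G$, $y\in\R^J$ and $p=p(x,y)$.
\begin{enumerate}
\item $L|x-y|+a/n\le\Phi(x,y)\le L|x-y|+O(\eps)$.
\item If $|x'-x|+|y'-y|\le2/n$, then $D_1\Phi(x',y')=p+O(\eps)$ and $D_2\Phi(x',y')=-p+O(\eps)$.
\item If $u^p$ serves class $i$, then $y_i>\eps$; if also $r(i)\in\calJ_c$, then $y_{r(i)}<z_{r(i)}-\eps$.
\end{enumerate}
\end{lemma}

\proofOf{Theorem \ref{th:main}}
Fix the initial state $x\in G$. We construct one feedback for each player.

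\proofpart{Upper bound}
Let $\oW$ be the pointwise minimum of the finitely many functions
\[
ag_i\quad(i\in\calJ_+)\qquad\text{and}\qquad V^n(y)+\Phi(\cdot,y)\quad(y\in G^n).
\]
Then $0\le\oW\le ag$ on $G$.
At a state $\xi$, let $f$ be the first of these functions, in some fixed order, with $f(\xi)=\oW(\xi)$.
Define $F(\xi)=(\bar\la,\bar\mu)$ as follows.
If $f=ag_i$, set $\bar\la_i=\la_i$ and all other rates to zero.
If $f=V^n(y)+\Phi(\cdot,y)$, put $p=p(\xi,y)$ and
\[
\bar\la_i=\la_ie^{-p_i},\qquad\bar\mu_i=\mu_i\min\{1,e^{\lan p,\gamma_i\ran}\},\qquad i=1,\ldots,J.
\]
Suppose the minimizing player follows $F$.
Let $t_k<\sigma$, so that $\xi=\phi(t_k)\in G$, and let $f$ be the function selected at $\xi$.
We claim that
\begin{equation}\label{eq:up}
\frac{d}{dt}f(\phi)+c+\rho\le O(\eps)\qquad\text{a.e.\ on }[t_k,t_{k+1}).
\end{equation}
If $f=ag_i$, then $\dot\phi=\la_ie_i$ by Lemma \ref{lem:flow}, and the left side is at most $-a\la_i+c+\Lambda\le0$.

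Now let $f=V^n(y)+\Phi(\cdot,y)$.
The point $y$ minimizes $V^n+\Phi(\xi,\cdot)$ over all lattice points of $Q$, and not only over $G^n$.
Indeed, if $y'\in Q\setminus G$ then $g(y')\le0$, so
\[
\Phi(\xi,y')\ge L|\xi-y'|\ge ag(\xi)\ge\oW(\xi).
\]
Let $b=e_i$ with $i\in\calJ_+$, or $b=-\gamma_i$ with $i$ served by $u^p$.
By Lemma \ref{lem:pen}.3, $u^p\in U(y)$ and $y+b/n\in Q$.
Minimality and Lemma \ref{lem:pen}.2 give
\[
\Delta(y,b)\ge n[\Phi(\xi,y)-\Phi(\xi,y+b/n)]=\lan p,b\ran+O(\eps).
\]
These are the only directions that occur in $H^n(y,u^p)$. As $p$ is bounded, Lemma \ref{lem:dpe} yields
\begin{equation}\label{eq:Hup}
H(p)=H(p,u^p)\le H^n(y,u^p)+O(\eps)\le O(\eps).
\end{equation}
Next, by Lemma \ref{lem:flow} and the case of equality in \eqref{eq:dual},
\[
\lan p,\dot\phi\ran+c+\rho=c+\sum_i\la_i(1-e^{-p_i})
+\sum_i\big[u_i\mu_i\,l(\bar\mu_i/\mu_i)-d_i\lan p,\gamma_i\ran\big].
\]
If $\lan p,\gamma_i\ran\ge0$, the $i$th bracket is at most zero, because $\bar\mu_i=\mu_i$ and $d_i\ge0$.
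If $\lan p,\gamma_i\ran<0$, it is at most $u_i\mu_i(1-e^{\lan p,\gamma_i\ran})$, by $d_i\le u_i\bar\mu_i$ and the same case of equality.
Hence the right side is at most $H(p)$.
Finally, $\dot\phi$ is bounded by a constant, so Lemma \ref{lem:pen}.2 gives $\frac{d}{dt}f(\phi)=\lan p,\dot\phi\ran+O(\eps)$.
With \eqref{eq:Hup}, this proves \eqref{eq:up}.

Since $c+\rho\ge c>0$, \eqref{eq:up} implies $\frac{d}{dt}f(\phi)\le-(1-c_2\eps)(c+\rho)$ for a constant $c_2$.
We integrate, use that $\oW\le f$ with equality at $\phi(t_k)$, and sum over $k$, to get
\[
(1-c_2\eps)\int_0^t(c+\rho)\,ds\le\oW(x)-\oW(\phi(t))\le\oW(x),\qquad t<\sigma.
\]
Because $\oW(x)\le\sup_Gag$, it follows that $C(x,u,m)\le\oW(x)+O(\eps)$.
By Lemmas \ref{lem:feedback} and \ref{lem:pen}.1,
\[
V^\pm(x)\le\oW(x)+O(\eps)\le V^n(y)+L|x-y|+O(\eps)\qquad\text{for every }y\in G^n.
\]

\proofpart{Lower bound}
Let $\uW$ be the pointwise maximum of the functions
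\[
V^n(y)-\Phi(y,\cdot)\quad(y\in G^n),
\]
in which the lattice point is now the first argument of $\Phi$.
By Lemmas \ref{lem:dpe} and \ref{lem:pen}.1, $V^n(y)-\Phi(y,\xi)\le ag(y)-L|y-\xi|\le ag(\xi)$. Thus $\uW\le ag$ everywhere.
At a state $\xi$, let $f=V^n(y)-\Phi(y,\cdot)$ be the first of these functions with $f(\xi)=\uW(\xi)$, and put $p=p(y,\xi)$ and $F(\xi)=u^p$.

Suppose the maximizing player follows $F$, and consider an interval $[t_k,t_{k+1})$, with $f$, $y$ and $p$ selected at $\xi=\phi(t_k)$.
On this interval $|\phi-\xi|\le1/n\le\eps$.
By Lemma \ref{lem:pen}.3, applied to the pair $(y,\xi)$, every served queue stays positive.
Hence $\dot\phi=v(u^p,m)$ by Lemma \ref{lem:flow}.
Likewise, if $j\in\calJ_c$ is fed by a served class then $\phi_j\le\xi_j+\eps<z_j$; if it is not, then $\phi_j$ does not increase, since $\bar\la_j=0$.
So $\phi$ never leaves $Q$.
As $\uW\le ag$, it follows that
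\[
\tau:=\inf\{t:\uW(\phi(t))\le0\}\le\sigma.
\]

Let $t_k<\tau$. Then $\uW(\xi)>0$, whereas $V^n-\Phi(\cdot,\xi)\le0$ at lattice points outside $G$.
Therefore $y$ maximizes $V^n-\Phi(\cdot,\xi)$ over the whole lattice, and for every jump direction $b$,
\[
\Delta(y,b)\le n[\Phi(y+b/n,\xi)-\Phi(y,\xi)]=\lan p,b\ran+O(\eps).
\]
Lemma \ref{lem:dpe} now gives $0=\max_{u\in U(y)}H^n(y,u)\le H(p)+O(\eps)$.
On $[t_k,t_{k+1})$ we have $Df(\phi)=p+O(\eps)$ by Lemma \ref{lem:pen}.2.
We apply \eqref{eq:H} at the vector $Df(\phi)$ and find that, however large $m$ may be,
\[
\frac{d}{dt}f(\phi)+c+\rho\ge H(Df(\phi),u^p)=H(p)+O(\eps)\ge-O(\eps)\qquad\text{a.e.\ on }[t_k,t_{k+1}).
\]
Thus $\frac{d}{dt}f(\phi)\ge-(1+c_3\eps)(c+\rho)$ for a constant $c_3\geq 0$.
Since $\uW\ge f$ with equality at $\phi(t_k)$, integrating and summing give
\[
(1+c_3\eps)\int_0^t(c+\rho)\,ds\ge\uW(x)-\uW(\phi(t))\qquad\text{for finite }t\le\tau.
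\]
If $\tau<\infty$, take $t=\tau$, where $\uW(\phi(\tau))\le0$. If $\tau=\infty$, then $\sigma=\infty$ and the cost is infinite.
In both cases $(1+c_3\eps)C(x,u,m)\ge\uW(x)$.
Because $\uW(x)\le\sup_Gag$, it follows that $C(x,u,m)\ge\uW(x)-O(\eps)$.
By Lemmas \ref{lem:feedback} and \ref{lem:pen}.1,
\[
V^\pm(x)\ge\uW(x)-O(\eps)\ge V^n(y)-L|x-y|-O(\eps)\qquad\text{for every }y\in G^n.
\]
This completes the proof of \eqref{eq:main}.
\qed

\remark
In \cite{ads}, rates with $\bar\la_j>0=\la_j$ are given the cost $\rho=\infty$, and we have read this as a prohibition.
That reading is necessary when $x_j=z_j$ for some $j\in\calJ_c$, since otherwise such rates would produce an exit at time zero, before any cost accrues.
At every other $x\in G$ the proof also applies if these rates are admitted.
The upper bound is unchanged.
In the lower bound, a pair with finite cost has $\sigma<\infty$ and uses such rates only on a null subset of $[0,\sigma]$.
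The argument above then keeps $\phi_j<z_j$ on $[0,\sigma]$ for all $j\in\calJ_c$, so $g(\phi(\sigma))\le0$ and again $\tau\le\sigma$.

\section{Proofs of lemmas}\label{sec:lemmas}

\proofOf{Lemma \ref{lem:dpe}}
Consider functions $w:n^{-1}\Z^J\to[0,1]$ equal to $1$ outside $G^n$, and the equation
\begin{equation}\label{eq:w}
w(y)=\frac{1}{c+\Lambda}\min_{u\in U(y)}\sum_i
\big[\la_iw(y+e_i/n)+u_i\mu_iw(y-\gamma_i/n)+(1-u_i)\mu_iw(y)\big],\quad y\in G^n.
\end{equation}
The weights in the sum are nonnegative and add up to $\Lambda$.
So the right side is a contraction in the supremum norm, and a solution $w$ exists.
Rearranged, \eqref{eq:w} reads $\min_{u\in U}\calL^{n,u}w=ncw$ on $G^n$.
By integration by parts, $e^{-nc(t\wedge\sigma^n)}w(X^n(t\wedge\sigma^n))$ is then a bounded submartingale for every controlled process.
It is a martingale for the Markov chain that uses a minimizing $u$ at each state.
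Letting $t\to\infty$ gives $w(y)=\inf Ee^{-nc\sigma^n}$, that is, $w=e^{-nV^n}$.

For $i\in\calJ_+$ and $y\in G^n$, \eqref{eq:w} shows that $w(y)\ge a^{-1}w(y+e_i/n)$.
Choose $i$ with $g_i(y)=g(y)$.
Each step $e_i/n$ lowers $g_i$ by $1/n$, so at most $ng(y)+1$ steps lead from $y$ out of $G$.
Hence $w(y)\ge a^{-ng(y)-1}$, and the bounds on $V^n$ follow since $0<\log a\le a$ and $w\le1$.
Finally, $H^n(y,u)=c-\calL^{n,u}w(y)/(nw(y))$ for $u\in U(y)$, and the maximum of this expression is zero.
\qed

\proofOf{Lemma \ref{lem:flow}}
In coordinates the Skorokhod Problem reads $\phi_i=\chi_i+\eta_i$, where $\chi_i=\psi_i-\sum_{j:\,r(j)=i}\eta_j$ involves only $\eta_j$ with $j<i$.
It is therefore a sequence of one-dimensional reflection problems.
By Skorokhod's lemma \cite[Lemma 3.6.14]{karshr}, their unique solutions are
\[
\eta_i(t)=\max_{s\le t}(-\chi_i(s))^+,\qquad i=1,\ldots,J.
\]
These formulas show that $\Gamma$ is well defined, nonanticipating and Lipschitz in the supremum norm on each $[0,t]$.
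They also show that $\eta$ and $\phi$ are absolutely continuous when $\psi$ is.
Since $U$ is bounded, $(u,m)\mapsto v(u,m)$ is continuous in $L^1_{\rm loc}$, and so $(u,m)\mapsto\phi$ is continuous.

Set $d_i=u_i\bar\mu_i-\dot\eta_i$. Only the inequality $d_i\ge0$ on $\{\phi_i=0\}$ remains to be checked.
Almost everywhere on this set $\dot\phi_i=0$, which means that $d_i=\bar\la_i+\sum_{j:\,r(j)=i}d_j$.
This is nonnegative by induction on $i$.
\qed

\proofOf{Lemma \ref{lem:feedback}}
We treat the maximizing player; the other case is the same with the roles exchanged.
Given a strategy $\beta$, we construct $u$ such that the maximizing player follows $F$ in the pair $(u,\beta[u])$.
Start with $t_0=0$ and $u^0\equiv F(x)$.
Given $t_k$ and $u^k$, let $\phi^k$ be the path of $(u^k,\beta[u^k])$, and define $t_{k+1}$ from $\phi^k$ by \eqref{eq:times}.
If $t_{k+1}=\infty$, stop and take $u=u^k$.
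Otherwise let $u^{k+1}$ equal $u^k$ before $t_{k+1}$, and $F(\phi^k(t_{k+1}))$ from then on.
If the recursion does not stop, let $u=u^k$ on $[0,t_{k+1})$ for every $k$, and let $u=F(x)$ at any remaining times.
By nonanticipation, the path of $(u,\beta[u])$ agrees with $\phi^k$ up to time $t_{k+1}$.
So the $t_k$ are its update times, they tend to infinity, and $u$ follows $F$.
Thus $\sup_uC(x,u,\beta[u])\ge\theta$ for every $\beta$, and $V^-(x)\ge\theta$.

Next apply the construction to the constant strategy $\beta\equiv m$, and call the result $\alpha[m]$.
The updates made by time $t$ are determined by $m$ on $[0,t]$, so $\alpha$ is nonanticipating.
By induction, $t_k$ and $u^k$ are Borel functions of $m$, because $F$ is Borel, paths depend continuously on controls, and hitting times of closed sets are Borel.
Hence $\alpha=\lim_ku^k$ is Borel.
It is therefore a strategy with $C(x,\alpha[m],m)\ge\theta$ for all $m$, and $V^+(x)\ge\theta$.
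\qed

\proofOf{Lemma \ref{lem:pen}}
Item 1 follows from $|s_i|\le h(s_i)\le|s_i|+\eps/2$, from $|s-(x-y)|\le(\kappa|x|+2J)\eps$, and from $1/n\le\eps$.

For item 2, note that $D_1\Phi=(1-\kappa\eps)p(\cdot,\cdot)$ and $D_2\Phi=-p(\cdot,\cdot)$.
The function $p(\cdot,\cdot)$ is bounded and has Lipschitz constant $L/\eps$, while $2/n=2\eps^2$.

For item 3, put $p_0=0$. If $u^p$ serves $i$, then $p_i<p_{r(i)}$.
Both numbers lie in $[-L,L]$, so $p_i<L$ and $p_{r(i)}>-L$.
The first inequality means that $s_i<\eps$, whence $y_i>(1-\kappa\eps)x_i+\eps\ge\eps$.
If $j=r(i)\in\calJ_c$, the second means that $s_j>-\eps$, whence
$y_j<(1-\kappa\eps)z_j+3\eps\le z_j-\eps$.
\qed

\bigskip
\noindent{\it 2020 Mathematics Subject Classification.}
Primary 60K25, 49N70; Secondary 60F10, 93E20.

\end{document}
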